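# Snapshots Linked in Time: Completeness and Its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linking-in-time specifies a concurrent snapshot object by Hoare triples over a growing order of events, without prophecy variables. Delbianco, Sergey, Nanevski and Banerjee proved this specification for Jayanti's first algorithm with two cells, one scanner, and one writer per cell. We show that, under the same locking assumptions and for any number of cells, an implementation meets the specification *if and only if* it is linearizable. Neither assumption can be dropped, and we determine what each one contributes. We then prove the specification for all three of Jayanti's algorithms, including the one that needs no locks. Finally, we show that the order of terminated writes need never change in the first algorithm, while it must change in the other two.

## 1 Introduction

A concurrent object is usually considered correct if it is linearizable [2], that is, if each execution can be explained afterwards by some sequential order of its calls. A client proof in Hoare logic benefits from more. It uses facts about that order which are available when a call returns, and which no later interference can falsify.

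Delbianco et al. [1] gave a specification of snapshots that provides such facts. They verified it for the first of Jayanti's three algorithms [3], restricted to two cells. That algorithm assumes a *scanner lock* (scans do not overlap) and *writer locks* (writes to the same cell do not overlap). They proved no implication between their specification and linearizability.

Öhman and Nanevski [4] later gave modular linearizability proofs for all three algorithms, and observed that the proof of [1] does not directly extend to the other two. Zhang, Gregersen and Tassarotti [5] showed that every linearizable object has a logically atomic specification in Iris, by prophesying the whole trace. Neither result yields the specification of [1], which commits to an order knowing only the past. To see the difference, consider this program over two cells holding 0:

`write(1,1)  ∥  write(2,1)  ∥  scan()  ∥  scan()`

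Suppose one scan has returned (1,1), while the other can still return either (1,0) or (0,1). Both outcomes are linearizable. But the specification obliges the first scan to fix the order of the two writes, and either choice may be refuted.

### Our contributions

We replace the single algorithm of [1] by *every* linearizable implementation under the same locks, and prove the converse (Theorem 1). For Jayanti's algorithms we also remove the locks (Theorem 2).

One would like every linearizable snapshot to meet the specification. This is false, and we locate the failure exactly. The specification amounts to a stable order in which the writes below a scan are *linear* (totally ordered) and *frozen* (never added to). Linearizability guarantees the following (Theorems 1 and 3).

| | scanner lock | no scanner lock |
|---|---|---|
| **writer locks** | linear and frozen | frozen, but not linear |
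| **no writer locks** | linear, but not frozen | not even a stable order |

The two off-diagonal guarantees concern implementations that do not inspect the values they store. In those two cases we also characterize the implementations that meet the full specification (Theorem 4). Theorem 5 determines how much reordering each of Jayanti's algorithms requires.

We prove validity of the triples over executions. Unlike [1], we do not give derivations in the logic FCSL or a Coq mechanization.

## 2 Verification challenge and main ideas

A snapshot has cells 1,…,m. The call `write(i,v)` sets cell i, and `scan()` returns all cells. Figure 1 restates Jayanti's algorithms J1, J2 and J3 in our notation. The proofs use only the code shown.

The instructions `VL` and `SC` succeed iff no store or successful `SC` has hit the variable since the caller's last `LL` of it. Initially X is false in J1 and J2. In J3, initially X.phase = 1 and X.bit = R.bit.

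```
J1 (scanner lock and writer locks)
  write(i,v):   A[i] := v;  if X then B[i] := v
  scan():       X := true;  for all i: B[i] := ⊥
                for all i: V[i] ← A[i]
                X := false
                for all i: { b ← B[i];  if b ≠ ⊥ then V[i] ← b }
                return V

J2 (scanner lock)
  write(i,v):   A[i] := v;  if LL(X) then twice: forward(B[i], i)
  forward(c,i): LL(c);  u ← A[i];  if VL(X) then SC(c,u)
  scan():       as in J1, but clear B before setting X to true

J3 (no locks; p is the calling thread)
  write(i,v):   A[i] := v;  x ← LL(X)
                if x.phase = 2 then twice: forward(B[x.b][i], i)
  scan():       advance();  advance();  return R.view
  advance():    x ← LL(X)
                if x.phase = 1 then
                  for all i: B[p][i] := ⊥
                  SC(X, x with phase = 2, b = p);  x ← LL(X)
                if x.phase = 2 then
                  for all i: T[p][i] := A[i]
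                  SC(X, x with phase = 3, a = p);  x ← LL(X)
                if x.phase = 3 then
                  for all i: { V[i] ← B[x.b][i]
                               if V[i] = ⊥ then V[i] ← T[x.a][i] }
                  y ← LL(R)
                  if y.bit = x.bit and VL(X) then
                    SC(R, (view = V, bit = ¬x.bit))
                  SC(X, x with phase = 1, bit = ¬x.bit)
```
**Figure 1.** Jayanti's three algorithms.

The proof in [1] relies on each cell having at most one write that the active scan may reorder. In J2 and J3 a writer can forward another writer's value, so many writes to a cell can be undecided, including terminated ones. An arbitrary implementation offers no forwarding structure at all.

We therefore postpone ordering decisions until a scan returns, and then take the *least* decision that explains its result. With both kinds of lock, the sets of writes that explain a scan are closed under intersection, so the least one is compatible with every future. With only the scanner lock, a similar closure holds for assignments of writes to the gaps between scans. In J3, all scans take their results from one sequence of internal rounds, and we make one decision per round.

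## 3 Specification

**General considerations.** An implementation is a prefix-closed set of finite executions, made of invocations, returns and internal steps. Under a locking assumption we keep only the executions that obey it. Each execution starts with one initializing write per cell, run sequentially. Because triples express partial correctness, we assume that every pending write returns in some extension.

We write a ≺ b if call a returns before call b is invoked. A set of writes is *closed* if it contains every write that ≺-precedes one of its members. A *linearization* is a sequence of all terminated calls and some pending writes that respects ≺, and in which each scan returns the latest preceding value of each cell. An implementation is linearizable if each execution has a linearization.

Following [6], an implementation is *schedule-based* if it only copies values and never inspects them. We take the set of values to be infinite and to include the names of calls. For such an implementation, replacing each written value in an execution e by the name of its write gives an execution e° with the same steps. In e° a scan s returns a tuple f_s of writes, called its *view*. In e it returns their values.

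**Snapshot specification.** Prophecy-free auxiliary state is a function of the execution so far. In [1] it consists of a history χ of timestamped writes, a partial order Ω on dom χ, and a set scanned ⊆ dom χ. The history contains all terminated writes and some writes in progress. We identify each timestamp with its call, and put Ω↓t = {u | u Ω t}. With primes denoting any later state, the invariants are:

- **(I1)** χ ⊆ χ′, Ω ⊆ Ω′ and scanned ⊆ scanned′.
- **(I2)** The set scanned is a downward-closed chain of Ω.
- **(I3)** Ω↓t = Ω′↓t for every t ∈ scanned.

The value eval t Ω χ is the result of replaying the chain Ω↓t. Its preservation, also required in [1], follows from these invariants. The triples are:

> write(i,v) : {χ_s = ∅} {∃t. χ_s′ = t ↦ (i,v) ∧ dom χ_o ∪ scanned ⊆ (Ω′↓t) ∖ {t}}
>
> scan : {χ_s = ∅} {V. ∃t. χ_s′ = ∅ ∧ V = eval t Ω′ χ′ ∧ dom χ ⊆ Ω′↓t ∧ t ∈ scanned′}

Here χ_s holds the terminated writes of the specified call, and χ_o holds all other terminated writes. Unprimed variables are read at the invocation and primed ones at the return. An implementation *meets the specification* if some auxiliary state satisfies the invariants and both triples in all executions.

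To separate the ingredients of this specification, we also put scans into the order.

**Definition.** A *stable order* assigns to each execution e a strict partial order on the terminated calls and some pending writes of e, such that:

- **(O1)** the carrier and the order only grow when e is extended;
- **(O2)** the order contains ≺ on its carrier;
- **(O3)** any two terminated scans are comparable;
- **(O4)** for each terminated scan s and each cell, the writes to that cell below s have a greatest element, whose value s returned.

It is *linear* if the writes below each scan form a chain. It is *frozen* if the set of writes below a terminated scan never changes. It is *append-only* if it is total and new writes only enter above all writes already present.

**Theorem 1.** For every m, an implementation that meets the specification is linearizable. Under the scanner and writer locks, every linearizable implementation meets the specification.

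**Theorem 2.** For every m, the algorithms J1, J2 and J3 meet the specification. As in [1], each write can enter χ at its store to A.

**Theorem 3.** Let m ≥ 2, and consider linearizable schedule-based implementations.

1. Under the writer locks, each has a frozen stable order, but some has no linear one.
2. Under the scanner lock, each has a linear stable order, but some has no frozen one.
3. Without locks, some has no stable order.

The counterexamples are deterministic, wait-free, and use only read/write registers.

Call a schedule-based implementation *q-consistent* if the following holds. Whenever a scan s has terminated in e, and e_1,…,e_q extend e, the executions e_1°,…,e_q° have linearizations with the same sequence of writes before s.

**Theorem 4.** Under the scanner lock or the writer locks, a linearizable schedule-based implementation meets the specification iff it is 2-consistent. Without locks and for m ≥ 2, q-consistency is insufficient for every fixed q.

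**Theorem 5.** J1 has a total frozen stable order for every m, and an append-only one iff m ≤ 2. For m ≥ 2, no stable order for J2 or J3 relates every two terminated writes.

## 4 Client reasoning

We first determine what the triples tell a client. They amount to giving each scan, as an auxiliary result, the sequence of all writes before it.

**Lemma 6.** Given a stable order, every execution has a linearization that extends it, and in which the writes before each scan are exactly those below it.

*Proof.* List the scans in order, using (O3). Immediately before each scan, put the writes that are below it but not below the previous scan. Put the remaining writes last. Arrange each group consistently with the order. The result extends the order, so it respects ≺ by (O2). The scans return the right values by (O4). ∎

A *system of logs* gives each scan s, at its return and depending only on the past, a sequence ℓ_s of distinct writes such that:

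- **(L1)** ℓ_s contains all writes preceding s and only writes invoked before s returns, and replaying it gives the result of s;
- **(L2)** if u ≺ w are writes and w is in ℓ_s, then u occurs before w in ℓ_s;
- **(L3)** of any two logs in an execution, one is a prefix of the other, and ℓ_s is a prefix of ℓ_{s′} if s ≺ s′.

**Lemma 7.** The following are equivalent: (a) the implementation meets the specification; (b) it has a system of logs; (c) it has a linear frozen stable order.

*Proof.* (a)⇒(b). Let ℓ_s be the chain Ω′↓t from the postcondition of s. That postcondition gives (L1). The invariants make logs comparable by prefix. If s ≺ s′, then t belongs to the history when s′ is invoked, so t occurs in ℓ_{s′}. This gives (L3).

For (L2), extend the execution until w has returned. The postcondition of w puts u strictly below w. Since w was scanned when s returned, (I3) shows that u was already below w at that time.

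(b)⇒(c). Let Σ be the longest log so far, or empty if there is none. Insert each terminated scan into Σ right after its log, ordering scans with equal logs by return time. Put all terminated writes outside Σ above this chain, ordered among themselves by ≺. Conditions (L1)–(L3) give (O2)–(O4). The sequence Σ grows only at its end, consistently with ≺, and new members go after all previously inserted scans. So no relation is lost, and the order is linear and frozen.

(c)⇒(a). Let scanned be the set of writes below some terminated scan. Let χ consist of these and the terminated writes, and let Ω be the reflexive order induced on χ. Then (I1) is immediate, and (I2) holds because scanned is the set of writes below the greatest scan.

For (I3), let t be below a scan s. A write that is later below t is then below s. By frozenness it was already below s, so it was already comparable with t, and hence already below t.

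When a call is invoked, each member of χ has either terminated or lies below a terminated scan. By (O2) it is below the call when the call returns. This proves the triple for `write`. For `scan`, take t to be the greatest write below the scan, and use (O4). ∎

Lemmas 6 and 7 prove the first half of Theorem 1. The client proofs in [1] use only the triples and invariants, so they apply unchanged to all implementations covered by Theorems 1 and 2.

## 5 Internal auxiliary state

We use one structure for each of our three settings. Under the scanner lock, s_1 ≺ … ≺ s_k denote the terminated scans.

### Cuts

Assume both kinds of lock. The writes to one cell form a ≺-chain, so a closed set contains an initial segment of each chain. A *cut* for a scan s is a closed set of writes that

- contains all writes preceding s, and only writes invoked before s returns; and
- has, in each cell, a last write whose value is the one returned by s.

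Being a cut for s depends only on the execution up to the return of s.

**Lemma 8.** Let the implementation be linearizable, and put C_0 = ∅. For j = 1,…,k there is a least cut C_j for s_j that contains C_{j−1}.

*Proof.* In each cell, the intersection of two cuts for s_j is the shorter of two initial segments. It therefore ends in the right value, and the intersection is again a cut. So it suffices to find one cut containing C_{j−1}.

Take any linearization of the current execution, and let D_j be the set of writes before s_j. Each D_j is a cut for s_j, and these sets increase with j. Put D_0 = ∅. If C_{j−1} ⊆ D_{j−1}, then D_j is a cut containing C_{j−1}. Hence C_j exists and C_j ⊆ D_j, and the claim follows by induction. ∎

### Placements

Assume the scanner lock and a linearizable schedule-based implementation. Write f_j for the view of s_j. Cell i *changes at j* if j = 1 or f_j(i) ≠ f_{j−1}(i). A *placement* is a map β from a closed set of writes to {1,…,k} such that:

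- **(P1)** β(u) ≤ β(w) whenever u ≺ w, and every write u ≺ s_j has β(u) defined and at most j;
- **(P2)** if cell i changes at j, then β(f_j(i)) = j;
- **(P3)** if u writes cell i and β(u) = j, then i changes at j, and u is invoked before either s_j or f_j(i) returns.

Every linearization of e° gives a placement, which maps each write before s_k to the index of the next scan. Indeed, the gap before s_j contains a write to cell i exactly when i changes at j, and f_j(i) is then the last such write.

Let F_k be the least closed set containing the writes that precede s_k and the writes in the views f_1,…,f_k.

**Lemma 9.** There is a pointwise least placement with domain F_k. Its values do not change when the execution is extended.

*Proof.* Every placement restricts to one on F_k. The pointwise minimum of two placements on F_k satisfies (P1)–(P3). So a least placement β exists.

Let β′ be the least placement for an extension. By (P1) and (P2), β′ ≤ k on F_k. Its restriction to F_k is therefore a placement for the shorter execution, and β ≤ β′ there.

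Now consider the map equal to β on F_k and to β′ elsewhere. It satisfies (P1), because F_k is closed and β ≤ β′. It satisfies (P2), because a write with β′ > k lies outside F_k. It satisfies (P3), which constrains each write separately. Minimality of β′ gives β′ = β on F_k. ∎

### Rounds

In J1 and J2, *round k* is the k-th scan. In J3 it is the k-th passage of X through phases 1, 2 and 3. Let on_k and off_k be the times when X becomes true and false, or when it enters and leaves phase 2.

**Lemma 10.** In J3:

1. Each finished round contains exactly one successful SC on R, in its phase 3.
2. The view stored in round k is computed from a copy of A made between on_k and off_k, and from a forwarding array read after off_k. That array was last cleared in round k, before on_k.
3. Every scan returns the view of a round that began after its invocation.

*Proof.* (1) Let n count the successful SCs on R. We show by induction on steps that during round k we have n = k−1, except that n may be k in phase 3, and that n = k when the round ends. Thus the bits of X and R agree iff n = k−1.

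Suppose a thread succeeds on R while holding x from round k. It passed VL(X), so its LL(R) occurred in phase 3 of that round and saw n = k−1. Its SC succeeds, so n is still k−1 just before it, and the round has not ended.

Suppose a thread ends round k. Then X was unchanged since its last LL(X). Either it saw different bits, or it attempted an SC on R. If that attempt failed, another succeeded. In all cases n = k.

(2) The owners of B[x.b] and T[x.a] prepared these arrays between an LL and a successful SC on X, hence in phases 1 and 2 respectively. An owner does so again only after seeing the same phase in a later round. By its VL(X), the thread that stores the view read both arrays in phase 3.

(3) After an SC on X, successful or not, X has left the phase seen by the matching LL. So `advance` returns only after the round seen by its first LL has ended. The first call thus ends the round current at its start, and the second ends a later one. Now apply (1). ∎

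The three algorithms are schedule-based. Let f_k be the view of round k. Let C_k consist, for each cell i, of f_k(i) and all writes that stored to A[i] before it. The next lemma is a form of Jayanti's forwarding principles [3, 4].

**Lemma 11.** For each round k that produces a view:

- **(F1)** A[i] holds f_k(i) at some time between on_k and off_k;
- **(F2)** every write that terminates before off_k belongs to C_k.

*Proof.* (F1) is clear if f_k(i) was read from A, so for (F1) we consider only forwarded values.

*Algorithm J1.* A write whose forwarded value is used read X as true before the round ended, so it stored before off_k. It forwarded after the round cleared B[i], hence after on_k. By the writer lock, A[i] holds it from its store to its forwarding. This gives (F1). It also shows that in every case A[i] holds f_k(i) at some time after the clearing.

Thus a write that stored before the clearing is in C_k. A write that stored after the clearing and terminated before off_k has forwarded its value, which only later writes can replace. This gives (F2).

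*Algorithms J2 and J3.* Let c be the round's forwarding location for cell i. Consider a successful SC on c between the round's clearing and reading of c. Its LL(c) follows the clearing. That LL and the subsequent read of A[i] lie between an LL(X) that enabled forwarding and a successful VL(X). They therefore lie between on_k and off_k, which gives (F1).

For (F2), a write w that stored before on_k is covered by (F1). Otherwise both its calls to `forward` act on c and pass VL(X). Before w returns, some successful SC on c has its LL after the store of w. This is clear if an attempt of w succeeds. If both fail, take the SC that defeats the second attempt: its LL follows the SC that defeats the first. This SC and all later successful ones read A[i] after the store of w. Hence w ∈ C_k. ∎

By (F1),

> {writes stored before on_k} ⊆ C_k ⊆ {writes stored before off_k}.  (∗)

So the sets C_k increase with k. By (∗) and (F2), they are closed.

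## 6 Auxiliary code implementation

**Code for cuts and rounds.** The procedure *relink*(ℓ, C) appends to ℓ the members of C that it lacks. It appends them in order of invocation or, for Jayanti's algorithms, in the order of their stores to A. Both orders extend ≺. So applying *relink* successively to increasing closed sets, starting from the empty sequence, gives a chain of prefixes satisfying (L2).

**Code for placements.** Let u write cell i, with β(u) = j. Write inv and ret for invocation and return times, with ret = ∞ for a pending call. Define

> τ(u) = min(ret u, ret s_j) if u = f_j(i), and τ(u) = inv u otherwise.

This number is known once s_j has returned. The procedure *sort*(β) lists, for j = 1,…,k, the writes with β = j in increasing order of τ, followed by s_j. Ties are broken by cell number.

**Lemma 12.** The sequence *sort*(β) respects ≺, and its last write to cell i before s_j is f_j(i).

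*Proof.* By (P3), inv u ≤ τ(u) ≤ ret u. So u ≺ w implies both β(u) ≤ β(w) and τ(u) < τ(w). If u ≺ s_j, then β(u) ≤ j by (P1). If s_j ≺ u, then β(u) > j by (P3).

Let h ≤ j be the last index at which i changes, so that f_j(i) = f_h(i). By (P3), no write to i has h < β ≤ j. By (P2), β(f_h(i)) = h. Every other write to i with β = h has smaller τ, again by (P3). ∎

## 7 Correctness

**Proof of Theorem 1.** It remains to construct logs under both kinds of lock. When s_j returns, compute the cut C_j of Lemma 8 and set ℓ_j = *relink*(ℓ_{j−1}, C_j). This uses only the past. Conditions (L2) and (L3) hold by construction. By (L2), the writes to each cell appear in their ≺-order, so the definition of a cut gives (L1). Apply Lemma 7. ∎

**Proof of Theorem 2.** When round k produces its view, set ℓ_k = *relink*(ℓ_{k−1}, C_k). Give each scan the log of the round whose view it returns. For that round, on_k and off_k lie within the scan; for J3 this follows from Lemma 10.

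Each C_k is an initial segment of the store order of each cell. So ℓ_k lists the writes to each cell in that order and ends with f_k(i) in cell i. Together with (∗), this gives (L1). Condition (L2) holds by construction. A scan invoked after another has returned uses a later round, which gives (L3).

Lemma 7 now yields the specification. Add to its history each write that has stored to A, leaving it unrelated until it terminates or is scanned. Only the conjunct dom χ ⊆ Ω′↓t is affected, and it holds by (∗). ∎

We treated the multiword variable R as atomic. A thread can instead compute the new log from the one obtained by LL(R), and store it with the view. Each scan then reads its log from R, and every step of the argument concerns a single execution. So the proof also covers any linearizable implementation of R that only copies its contents.

**Proof of Theorem 3, positive parts.** Under the writer locks, let C_s consist of each f_s(i) and the earlier writes to cell i. In every linearization of e°, the writes before s are exactly C_s. Take the terminated calls and the members of the sets C_s, and order them by the transitive closure of:

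- the relation ≺;
- w < s for w ∈ C_s;
- s < s′ if C_s ⊊ C_{s′}, or if C_s = C_{s′} and s returned first.

These pairs only accumulate. In a linearization of e°, scans with equal sets C_s are consecutive. Sorting them by return time gives a linearization containing all the pairs above. Hence the order is acyclic, scans are comparable, and the writes below s are exactly C_s. The order is stable and frozen.

Under the scanner lock, let β be the least placement. Order F_k and the terminated calls by the transitive closure of ≺ and *sort*(β). No call outside *sort*(β) precedes one inside it. By Lemma 12, the order is therefore acyclic, the calls below a scan form a prefix of *sort*(β), and (O4) holds. By Lemma 9, the pairs (β(u), τ(u)) never change, so the sequence grows only by insertion. The order is stable and linear. ∎

**Proof of Theorem 4, first claim.** If the specification holds, take a linear frozen stable order and apply Lemma 6 to e_1° and e_2°. The same chain of writes precedes s in both linearizations, which is 2-consistency.

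For the converse we quantify over all possible extensions of an execution. The resulting auxiliary state need not be computable, but it still depends only on the past.

*Writer locks.* We maintain the longest log Σ with the following invariant: if a scan s′ terminates in any extension and C_{s′} ⊆ Σ, then C_{s′} forms a prefix of Σ. As a set, Σ is empty or equals C_s for a terminated scan s. It is therefore comparable under inclusion with every such C_{s′}.

Let s return. If C_s ⊆ Σ, give s the corresponding prefix. Otherwise consider all sets C_{s′} between Σ and C_s, where s′ ranges over scans terminating in any extension. By 2-consistency, any two are prefixes of one enumeration of C_s. So they form a finite chain of closed sets ending in C_s. Apply *relink* along this chain and give s the result. The invariant is preserved, and (L1) and (L2) hold as in Theorem 1. Since s ≺ s′ implies C_s ⊆ C_{s′}, (L3) holds too.

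*Scanner lock.* Let e_j be the execution up to the return of s_j. Put a write u in N_j if e_j has an extension e′ such that u comes before s_j in *every* linearization of e′°. Let β(u) be the least j with u ∈ N_j. We check that β is a placement for the current execution e.

Each N_j is closed and contains the writes preceding s_j, which gives (P1).

For (P3), let β(u) = j, witnessed by e′. If j > 1, then e′ also extends e_{j−1} and u ∉ N_{j−1}. So in every case some linearization of e′° puts u in the gap before s_j. That linearization gives the conditions in (P3), which concern only e_j.

For (P2), let cell i change at j. Then f_j(i) ∈ N_j. For h < j, it follows s_h in every linearization of e°. If it belonged to N_h, then e and the witnessing extension would violate 2-consistency at s_h.

The part of *sort*(β) before s_j depends only on e_j. By Lemma 12, the writes in these parts form a system of logs. ∎

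## 8 Discussion

### Why the locks are needed

All our counterexamples come from one construction. Fix a sufficiently large number of threads. Let M be an atomic snapshot with m data cells and one unbounded *diary* per thread. A call is named by its thread and sequence number, and runs as follows.

1. *Announce.* Append the call's name and arguments to the diary.
2. *Access.* A write stores its name in its data cell. A scan reads the data cells atomically, and then appends this view to its diary.
3. *Close.* Take a snapshot of M. Append to the diary the names of the calls announced in it, and the contents of its data cells.

A scan returns the values of the writes in its view, which it finds in the diaries. This implementation is linearizable in the order of accesses.

A *script* is an execution in which all calls have returned except one scan r, which is about to close. In a script, each call announces immediately on invocation, and closes and returns without interruption. A script also prescribes a view g. We require that, with r returning g and names used as values, the script has a linearization L ending in the current contents of the data cells. Its *pattern* is the content of M with the written values erased.

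**Lemma 13.** Take finitely many scripts with the same r and distinct patterns. Modify r so that it returns the prescribed view whenever its closing snapshot matches a pattern. The resulting implementation is linearizable.

*Proof.* Suppose the closing snapshot of r matches a pattern at time t. The calls announced by then are those of the script. All have made their accesses, and the scans other than r have the same views as in the script.

If a ≺ b holds between two of these calls, then a ≠ r and b is missing from the closing record of a. So a ≺ b holds in the script too, and L respects the actual real-time order. Every other call announces after t, so it precedes no call of the script. Therefore L, followed by the other calls in order of access, is a linearization once pending scans are omitted. ∎

The modified implementation is deterministic, wait-free and schedule-based. Afek et al. [10] give a deterministic wait-free linearizable multi-writer snapshot from read/write registers that only copies its data. Substituting it for M preserves these properties and linearizability. It also preserves the executions below, since each operation on M can run uninterrupted.

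**Proof of Theorem 3, negative parts.** All writes below have distinct values. Cells that are not mentioned keep their initial values.

(1) Writes w_1, w_2 to cells 1, 2 and a scan r announce. They access in the order w_1, r, w_2. Both writes return, and a new scan s returns (w_1, w_2). A linear stable order must now relate w_1 and w_2.

If r closes next, it returns (w_1, initial), so w_2 cannot be below w_1. The script instead runs a further write z and prescribes (initial, w_2), with linearization w_2, r, w_1, s, z. So w_1 cannot be below w_2 either. These executions obey the writer locks.

(2) Writes u and w to cell 1 announce. Then w finishes, a scan s runs and returns w, and u finishes. A scan r announces and accesses, seeing u.

If r closes next, it returns u. Then w is below u, so u is not below s. The script instead runs a further write z to cell 1 and prescribes w, with linearization u, w, s, r, z. Then u is below w, and hence below s. So no stable order is frozen. These executions obey the scanner lock.

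(3) Let n ≥ 3, with indices taken modulo n. *Group j* consists of writes x_j, y_j to cells 1, 2 and a scan s_j. All groups announce, as do writes z_1, z_2 to cells 1, 2 and a scan r. They access in the order

> y_1 x_1 s_1 … y_n x_n s_n z_1 z_2 r,

and then all except r return. Script j, for 1 ≤ j ≤ n, runs j further writes and prescribes (x_j, y_{j+1}). To linearize it, list the groups cyclically from j and put r between y_{j+1} and x_{j+1}.

Before the scripts diverge, a stable order has put s_1,…,s_n in a line. Some pair s_j, s_{j+1} has a third scan s_h between them. In script j, s_h then lies between r and s_j, or between r and s_{j+1}. By Lemma 6, it would have returned x_j or y_{j+1}, a contradiction. ∎

**Proof of Theorem 4, second claim.** Take the implementation in (3), with M atomic and n > q. It fails the specification, so it suffices to prove q-consistency.

Consider e, s and q extensions. If r has taken its closing snapshot in e, or matches no pattern in any of the extensions, the linearizations used for Lemma 13 agree before s.

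Otherwise r matches a pattern after e, and s is some s_j. The closing record of s shows that all groups, z_1, z_2 and r have announced in e, and that z_1 and z_2 have stored. Those that have returned in e recorded all these announcements, so none of these calls precedes another. The recorded views and data cells show that all group accesses preceded both z_1 and z_2. Apart from initialization, every other access follows both.

So in each extension we may linearize the groups first, in any cyclic rotation, followed by the remaining calls in order of access. Some script j is matched in none of the q extensions. Start the rotation at group j+1, and insert r at its prescribed place wherever it matches a pattern. The writes before s are then the same in all q linearizations. ∎

**Inspecting values.** The positive parts of Theorem 3 do need schedule-based implementations. Take the implementation consisting of all linearizable sequences of invocations and returns, with cells initially 0.

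Under the scanner lock, let a scan return 1 in cell 1 while two calls write(1,1) are pending. A stable order puts one of them below the scan. Let the other return, run write(1,0), and let a new scan return 1. This is linearizable, but violates (O4).

Under the writer locks, invoke scans s, s′ and write(2,1). Run write(1,1), invoke write(1,0), and let s return (0,1). If s′ now returns (1,0), then write(1,1) is below s. If instead a new scan returns (1,1), it is not. So no stable order is frozen.

### How much reordering Jayanti's algorithms need

**Proof of Theorem 5.** *A total order for J1.* A *future* is an infinite extension with infinitely many terminated scans. In a future, the *epoch* ep(w) of a stored write w is the least k with w ∈ C_k. Let k(w) be the least k such that w stores before off_k. This is known at the store, and ep(w) ∈ {k(w), k(w)+1} by (∗).

Once w has terminated, its epoch is the same in all futures. Put k = k(w). If w terminated before off_k, this is (F2). Otherwise round k has already read A, and later writes to the same cell cannot forward until the round is over. So the round's result for that cell is settled. The epochs of the members of C_k are also settled once scan k returns.

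Order the terminated writes, together with the members of C_k for each terminated scan k, by epoch and then by store time. Put scan k after epoch k. This order never changes. It respects ≺ by (∗) and closedness of the sets C_k, and the writes below scan k are exactly C_k.

*An append-only order for m ≤ 2.* Maintain a sequence σ by two rules.

- When scan k returns, append the missing members of C_k in store order.
- When a write w ∉ σ returns, let u be the write to the other cell that has stored and is not in σ, if there is one. Append u if k(u) < ep(w). Then append w.

The write u is unique, since all terminated writes are in σ. Every write enters σ during its call, so σ respects ≺.

We claim that in every future, epochs are nondecreasing along σ, and no write outside σ has a smaller epoch than one inside. The first rule adds exactly the missing writes of epoch k, so it preserves the claim. In the second rule, an appended u has ep(u) ≤ k(u)+1 ≤ ep(w). A write left outside is either u with k(u) ≥ ep(w), or stores after w returns. In the latter case its epoch is at least ep(w), by (∗) and (F2).

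Thus C_k is a prefix of σ when scan k returns. Inserting the scan there, after earlier scans, gives an append-only frozen stable order.

*No append-only order for m ≥ 3.* Let a scan read the initial contents of A. Let writes w_1, w_2 to cells 1, 2 store and read X as true. The scan resets X, and a write w_3 to cell 3 runs to completion. Call this execution e.

For either i ∈ {1,2}, we can let only w_i forward and then finish the scan. The scan sees w_i and neither of the other two writes, so w_i is below w_3. An append-only order must therefore contain w_i already in e. Hence it relates w_1 and w_2 in e, and one of the two extensions refutes that relation.

*Algorithms J2 and J3.* Run one scan until its last round has copied the initial contents of A. For i = 1, 2, let a write u_i to cell i store and enter `forward`. Let a second write w_i to that cell store. Then let u_i read the value of w_i, pass VL(X), and pause before its SC.

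The scan now switches forwarding off, and w_1 and w_2 return without forwarding. For either i, we can let only u_i perform its SC and then finish the scan. It returns w_i in cell i and the initial value in the other cell. So neither terminated write can have been ordered below the other. ∎

In particular, the two-cell instance verified in [1] needs no reordering, provided that timestamps may be allocated after the physical store. With three cells one must insert writes into the past. With several writers per cell, a proof that keeps a single sequence of writes must exchange terminated ones, as linking-in-time allows.

## 9 Related work

**Proofs of Jayanti's algorithms.** The specification and the idea of relinking are due to Delbianco et al. [1]. Linearizability of the algorithms is due to Jayanti [3], with modular proofs in [4] and a machine-checked proof of J1 in [11]. Lemmas 10 and 11 reprove the facts about virtual scans and forwarding that underlie [3, 4]. What Theorem 2 adds is the stable specification, which by Theorem 3 does not follow from linearizability for J2 and J3.

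**Program logics and linearizability.** Birkedal et al. [12] derive linearizability from logical atomicity, and Zhang et al. [5] prove the converse using prophecies. The complete method of [11] avoids prophecies by tracking sets of possible linearizations. These results cover arbitrary objects. Ours cover only snapshots, but provide an order that depends on the past and is never retracted.

**Partial orders and cuts.** Stable orders resemble the growing abstract histories of Khyzha et al. [7], although we do not require every linear extension to be legal. Amram et al. [6] characterize linearizability of individual single-writer executions through their views. The positive half of Theorem 3(1) is an online version of their construction. Closure of cuts under intersection is familiar from distributed predicate detection [13].

**Linearizing online.** Hadzilacos, Hu and Toueg [8] introduced write strong linearizability. They showed that all linearizable single-writer registers have it, while multi-writer registers need not. Ben Shimon, Lahav and Shoham [9] introduced decisive linearizability, where the linearization grows by insertion. Our second counterexample adapts the overwritten-write pattern found in these papers. In their terminology, Theorem 5 and its proof show that J1 is decisively linearizable, and is write strongly linearizable iff m ≤ 2. For m ≥ 2, J2 and J3 are not decisively linearizable.

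## 10 Conclusions

With one scanner and one writer per cell, the linking-in-time specification describes exactly the linearizable snapshots, so any linearizability proof also justifies its client reasoning. For schedule-based implementations, the scanner lock provides a linear order of observed writes, and the writer locks prevent additions to an observed past. Without locks the specification is strictly stronger than linearizability, and Jayanti's unrestricted algorithm still meets it. Mechanizing these arguments in FCSL remains future work.
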